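\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
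\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\git}{/\!/}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title[Normality of a KSBA compactification]{Normality and wall crossing for the KSBA compactification of the moduli space of K3 surfaces with an automorphism of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moon and Schaffler compactified a five-dimensional family of K3 surfaces with a purely non-symplectic automorphism of order four by stable pairs $(X,\epsilon R)$, and identified the normalization of the result with a finite quotient of the Kirwan blow-up of $(\PP^1)^8\git\mathrm{SL}_2$. We prove that the normalization is unnecessary, and we determine the compactification by pairs $(X,cR)$ for every rational $0<c\le1$. For the analogous surfaces attached to $2n$ points, with $n\ge4$ even, we compute the normalization and show that the compactification is normal only when $n=4$. Both results rest on a theorem valid in every dimension and genus, which identifies certain irreducible components of the KSBA stack with smooth stacks of pointed curves.
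\end{abstract}

\maketitle

\section{Introduction}

A stable pair compactification is by definition a closure inside the moduli space of Koll\'ar, Shepherd-Barron, and Alexeev (\emph{KSBA}). The local structure of this ambient space is hard to control. For this reason, explicit descriptions usually concern the normalization of the closure, and often only one small coefficient. In this paper we remove both restrictions for Kond\=o's K3 surfaces with an automorphism of order four.

Let $n\ge4$ be even, and let $s_0,s_1$ be binary forms of degree $n$ such that $s_0s_1$ has distinct roots. Let $X$ be the double cover of $\PP^1\times\PP^1$ branched along
\begin{equation}\label{eq:B}
B:\quad y_0y_1\bigl(y_0^2s_0(x_0,x_1)+y_1^2s_1(x_0,x_1)\bigr)=0,
\end{equation}
and let $R$ be the ramification divisor. The pair $(X,cR)$ is stable for every rational $c\in(0,1]$. Let $\cK_{n,c}$ be the reduced closure of the locus of these pairs in the KSBA stack, and let $\bK_{n,c}$ be its coarse moduli space. \emph{We do not normalize.} The group $H_n=(S_n\times S_n)\rtimes S_2$ permutes the $2n$ roots of $s_0$ and $s_1$.

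For $n=4$ these are the K3 surfaces of \cite{Kon07}. Let $\bP$ be Kirwan's partial desingularization of $(\PP^1)^8\git\mathrm{SL}_2$ for the symmetric linearization. Moon and Schaffler proved that for $0<\epsilon\ll1$ the normalization of $\bK_{4,\epsilon}$ is $\bP/H_4$ \cite[Theorem 1.1]{MS21}. Let $\bP'$ be the blow-up of $\bP$ along the eight loci where three of the first four points, or three of the last four points, coincide. Our main result is the following.

\begin{theorem}\label{thm:main}
For every rational $c\in(0,1]$ the variety $\bK_{4,c}$ is normal, and
\[
\bK_{4,c}\cong
\begin{cases}
\bP/H_4&\text{if }0<c\le 1/9,\\
\bP'/H_4&\text{if }1/9<c\le 1/5,\\
\Mb_{0,8}/H_4&\text{if }1/5<c\le 1.
\end{cases}
\]
The stack $\cK_{4,c}$ is smooth outside two rational curves, and it is not normal along either of them.
\end{theorem}

The two curves are described in Proposition~\ref{prop:class}. They parametrize pairs with more than one automorphism of Kond\=o's type.

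\subsection{More points on $\PP^1$}

Normality turns out to be special to the K3 case. Let $\Mb_{n,c}$ be the smooth compactification of $\mathrm{M}_{0,2n}$ in which $p$ of the first $n$ points and $q$ of the last $n$ points may coincide exactly when
\begin{equation}\label{eq:collide}
\frac{1-c}{4}(p+q)+c\max(p,q)\le1.
\end{equation}

\begin{theorem}\label{thm:n}
Let $n\ge4$ be even and let $c\in(0,1]$ be rational. The normalization of $\cK_{n,c}$ is a smooth stack with coarse moduli space $\Mb_{n,c}/H_n$. The variety $\bK_{n,c}$ is normal if and only if $n=4$.
\end{theorem}

\subsection{Cayley pairs}\label{ssec:introcayley}

The quotient of $X$ by its automorphism of order four is an instance of the following construction. Let $C$ be a curve of genus $g$ with effective divisors $D_i=\{s_i=0\}$ of degrees $n_i\ge0$, where $i=0,\dots,r$ and $r\ge1$. Let $u_0,\dots,u_r$ be the fiber coordinates on
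\[
\pi:V=\Proj\mathrm{Sym}\bigl(\cO_C(D_0)\oplus\dots\oplus\cO_C(D_r)\bigr)\to C.
\]
Put $L_i=\{u_i=0\}$ and $\Gamma=\{\sum u_is_i=0\}$. Fix rational numbers $\beta_i\ge0$ and $w\le1$ with $c:=w-\sum\beta_i>0$. The \emph{Cayley pair} of $(C,D_0,\dots,D_r)$ is
\[
(V,\Delta),\qquad \Delta=\sum_i(1-\beta_i)L_i+w\Gamma .
\]
Its degenerations are governed by the simplex of Hassett weights
\[
Q=\Bigl\{a\in\mathbb{R}^{r+1}\;\Big|\;a_i\ge\beta_i,\ \sum a_i=w\Bigr\}.
\]
For smooth $C$, the divisor $K_V+\Delta$ is ample if and only if
\begin{equation}\label{eq:big}
2g-2+\sum a_in_i>0\quad\text{for all }a\in Q,
\end{equation}
and we always assume this. In \S\,\ref{sec:curves} we describe a smooth proper stack $\cMb_Q$ of \emph{$Q$-stable} curves $(C,D_0,\dots,D_r)$. On these curves, points may collide when they may do so for every weight in $Q$.

\begin{theorem}\label{thm:cayley}
The Cayley construction extends to a closed embedding of $\cMb_Q$ into the KSBA stack of stable pairs of dimension $r+1$ with $r+2$ marked divisors. The image is an irreducible component, with its reduced structure.
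\end{theorem}

The torus acting on the fibers of $V$ moves $\Gamma$, so it does not act on the pair. The main point of the proof is that every stable limit nevertheless determines this torus, even to first order.

\subsection{Relation to earlier work}

Kiem and Moon identified $\bP$ with a Hassett space \cite{KM11}, and Gallardo, Kerr, and Schaffler identified it with a toroidal compactification \cite{GKS21}. So Theorem~\ref{thm:main} shows that for $c\le1/9$ the closure itself is a finite quotient of a toroidal compactification. As in \cite{MS21}, our pairs remember the partition of the eight points into two quadruples. Alexeev, Engel, and Han \cite{AEH24} treat K3 surfaces with a non-symplectic automorphism in general, using a polarizing divisor built from fixed curves, and prove that the normalized compactification for small coefficient is semitoroidal. Explicit cases of order three are computed in \cite{ADH24}. The general theory of wall crossing is due to \cite{ABIP23,MZ23}, and KSBA limits of other ruled surface pairs are studied in \cite{ISZ25}.

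Several of our tools are borrowed. Collisions of points prescribed by a simplicial complex were studied in \cite{AG08,MSvAX18,BB22}. The bundle $V$ comes from the classical Cayley trick, and we use it in the way Thaddeus uses a master space \cite{Tha96}. The components of its limits are described in the language of \cite{AH06,IS11}. Passing to a quotient surface is the method of \cite{AP12,MS21}. We do not use the theorem of \cite{MS21}.

\subsection{Structure of the paper}

In \S\,\ref{sec:curves} we introduce $Q$-stable curves, and in \S\,\ref{sec:pairs} we compute the stable replacements of their Cayley pairs. Theorem~\ref{thm:cayley} is proved in \S\,\ref{sec:recover}. In \S\,\ref{sec:covers} we apply it to double covers together with their automorphism. In \S\,\ref{sec:explicit} we find all K3 pairs for which this automorphism is not unique. Theorems~\ref{thm:main} and~\ref{thm:n} are proved in \S\,\ref{sec:proof}.

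The ground field is $\CC$. A superscript $\nu$ denotes normalization.

\section{Pointed curves and a simplex of weights}\label{sec:curves}

\subsection{$Q$-stable curves}

We keep the notation of \S\,\ref{ssec:introcayley}. Let $C$ be a connected projective nodal curve of genus $g$, and let the $D_i$ be supported in its smooth locus. Write $D=(D_0,\dots,D_r)$ and $aD=\sum a_iD_i$. A \emph{tail} is a connected subcurve $E$ of arithmetic genus zero which meets the rest of $C$ in exactly one point $e_E$. We put $a(E)=\deg(aD|_E)$.

\begin{definition}\label{def:Qstable}
The curve $(C,D)$ is \emph{$Q$-stable} if:
\begin{enumerate}
\item for every $a\in Q$, all coefficients of $aD$ are at most $1$;
\item every tail $E$ satisfies $a(E)>1$ for some $a\in Q$;
\item every smooth rational component with exactly two nodes meets $\sum D_i$.
\end{enumerate}
\end{definition}

Ordering the points of each $D_i$ gives the simplicially stable curves of \cite{BB22}. The faces of the simplicial complex are the sets of points whose total weight is at most $1$ on all of $Q$. When $g=0$, two faces never cover all the points, by \eqref{eq:big}. Under this hypothesis the ordered curves form a smooth, proper, irreducible Deligne--Mumford stack \cite{BB22}; see also \cite{MSvAX18} for $g=0$.

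Forgetting the order is finite, flat, and surjective. So $Q$-stable curves form an open substack $\cMb_Q$ of the smooth stack of all $(C,D)$, and $\cMb_Q$ is a proper irreducible Deligne--Mumford stack. By Zariski's Main Theorem, its coarse space is the quotient of the ordered one by $\prod S_{n_i}$.

\subsection{The polytope of a component}

Let $(C,D)$ be $Q$-stable, with irreducible components $C_v$. A tail is \emph{attached} to $C_v$ if it meets $C_v$ without containing it. Define
\begin{align*}
Q_v&=\{a\in Q\mid a(E)\ge1\text{ for all tails }E\supseteq C_v\},\\
P_v(a)&=(K_C+aD)|_{C_v}-\sum_{E\text{ attached to }C_v}\max(0,1-a(E))\,e_E\qquad(a\in Q_v).
\end{align*}
A rational interior point $a\in Q$ is \emph{general} if $a(E)\ne1$ for all tails $E$. For such $a$, let $C\to C_a$ be the contraction of the tails with $a(E)<1$.

\begin{lemma}\label{lem:polytope}
\
\begin{enumerate}
\item For every $x\in C$ there is a general $a$ such that $C\to C_a$ is an isomorphism near $x$. In particular $\dim Q_v=r$.
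\item We have $\deg P_v(a)\ge0$. The inequality is strict if $a$ is interior to $Q_v$ or if $C_v\not\cong\PP^1$. Equality holds if $a(E)=1$ for a tail $E\supseteq C_v$.
\item Let $F$ be a facet of $Q_v$ not contained in $\partial Q$. Then $a(E)=1$ on $F$ for a tail $E\supseteq C_v$ with $e_E\in C_v$. If $C_{v'}$ is the other component through $e_E$, then the relative interior of $F$ lies in the interior of $Q_{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two tails $E,E'$ which meet are either nested or cover $C$. In the second case $g=0$ and $a(E)+a(E')>2$ by \eqref{eq:big}.

(1) As $E$ runs over the minimal tails containing $x$, the sets $\{a(E)\le1\}$ are therefore pairwise disjoint. They are proper closed subsets of the connected set $Q$, so they do not cover it.

(2) We have
\[
\deg P_v(a)=2p_a(C_v)-2+\deg(aD|_{C_v})+\sum_e\delta_e,
\]
where $e$ runs over the points at which $C_v$ meets other components. Here $\delta_e=\min(1,a(E))$ if a tail $E$ is attached at $e$, and $\delta_e=1$ otherwise. If $p_a(C_v)\ge1$, the sum is positive by \eqref{eq:big}. Let $C_v\cong\PP^1$. If two of the $\delta_e$ equal $1$, the sum is nonnegative, and by stability it is positive when all $a_i>0$. If exactly one equals $1$, then $C_v$ and the tails attached at the other points form a tail $E$, and the sum is $a(E)-1$. If none equals $1$, then $g=0$ and the sum is $\deg aD-2>0$. For the last assertion, take $E$ minimal. Then $e_E\in C_v$, $\delta_{e_E}=1$, and the sum is $a(E)-1=0$.

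(3) The polytope $Q_v$ is cut out by the minimal tails containing $C_v$, which gives the first claim. Let $a$ be in the relative interior of $F$, so that all $a_i>0$. A tail $E'\supseteq C_{v'}$ either covers $C$ together with $E$, or strictly contains $E$ and hence has more marked points. In both cases $a(E')>1$.
\end{proof}

By (2), the divisor $K_{C_a}+aD$ is ample. So $C_a$ is Hassett's reduction of $C$ for the weight $a$ \cite{Has03}.

\section{Stable pairs from pointed curves}\label{sec:pairs}

\subsection{The moduli stack}\label{ssec:stack}

We use Koll\'ar's stack $\SP$ of stable pairs $(X,\sum b_jB_j)$ with marked divisors $B_j$, for fixed coefficients, dimension, and volume. It is a proper Deligne--Mumford stack \cite[Chapters 4 and 8]{Kol23}. A family consists of a flat projective morphism $\cX\to S$ and \emph{relative Mumford divisors} $\mathcal{B}_j$. These are relative Cartier divisors outside a subset of codimension at least two in each fiber, they are determined by their restriction to the complement of that subset, and they contain no component of the double locus of a fiber.

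Over a reduced base, a family is \emph{locally stable} if $K_{\cX/S}+\sum b_j\mathcal{B}_j$ is $\QQ$-Cartier and the fibers are semi-log canonical. It is \emph{stable} if in addition this divisor is relatively ample. Over other bases there are further conditions, but no further data. We need the following fact.

\begin{theorem}[{\cite{HX13}, \cite[Corollary 4.57]{Kol23}; see \cite[Theorem 1.1]{MZ23}}]\label{thm:canmodel}
Consider a locally stable family over a smooth variety whose general fiber is normal and stable. Then its relative log canonical algebra is finitely generated, and the relative log canonical model is a stable family.
\end{theorem}

\subsection{The family of Cayley pairs}

\begin{lemma}\label{lem:slc}
The Cayley pair of a $Q$-stable curve is semi-log canonical.
\end{lemma}

\begin{proof}
Away from $\sum D_i$, the pair is locally the product of $C$ with $\PP^r$ carrying $r+2$ general hyperplanes. So we work over the smooth locus of $C$, in a chart $u_j=1$. Let $a$ be the vertex of $Q$ with $a_i=\beta_i$ for $i\neq j$, and let $\Delta_0=\sum(1-\beta_i)L_i$. Then
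\[
\Delta_0+\sum_ia_i\,\mathrm{div}(u_is_i)=\sum_{i\ne j}L_i+\pi^*(aD)
\]
is a log canonical boundary. Every divisorial valuation satisfies $w\min_i\ord(u_is_i)\le\sum a_i\ord(u_is_i)$. Since $w\le1$, Bertini's theorem on a log resolution shows that $\Delta_0+w\,\mathrm{div}(\sum t_iu_is_i)$ is log canonical for general constants $t_i$. Rescaling the $u_i$ takes this divisor to $\Delta$.
\end{proof}

Let $(\cC,\cD)\to S$ be the family over an affine \'etale chart of $\cMb_Q$. The family of Cayley pairs $(\cV,\Delta)\to S$ is locally stable by Lemma~\ref{lem:slc}. By Theorem~\ref{thm:canmodel}, its log canonical model $\cZ\to S$ is a stable family. This defines a morphism
\[
\Phi:\cMb_Q\to\SP.
\]
We call $\Phi(C,D)$ the \emph{stable Cayley pair} of $(C,D)$. We denote it by $Z$, and its marked divisors again by $L_i$ and $\Gamma$.

The relations $K_{\cV/S}+\sum L_i\sim\pi^*K_{\cC/S}$ and $L_i\sim\Gamma-\pi^*\cD_i$ give
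\[
K_{\cV/S}+\Delta\sim_\QQ\pi^*(K_{\cC/S}+\beta\cD)+c\,\Gamma .
\]
Hence $\cZ=\Proj\cA$, where
\[
\cA=\bigoplus_k\ \bigoplus_{a\in Q\cap\frac1k\ZZ^{r+1}}\cA_{k,a},\qquad \cA_{k,a}=\rH^0\bigl(\cC,k(K_{\cC/S}+a\cD)\bigr).
\]
Here $k$ runs over the multiples of a sufficiently divisible integer, and $\cA_{k,a}$ is the coefficient space of the monomial $u^{k(a-\beta)}$. We say that its elements have \emph{weight} $a$.

The torus $T=(\CC^*)^{r+1}/\CC^*$, with character lattice $M=\{\chi\in\ZZ^{r+1}\mid\sum\chi_i=0\}$, acts on $\cV$ and on $\cZ$. The \emph{weight polytope} of an invariant subvariety is the convex hull of the weights of the sections which do not vanish identically on it. For an irreducible subvariety, its dimension is the dimension of a general orbit. Let $\cV^\circ=\cV\setminus\bigcup L_i$. This is a $T$-torsor over $\cC$, and we write $V^\circ$ for its restriction to $C$.

\subsection{Calculation of the stable replacement}

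\begin{proposition}\label{prop:Z}
Let $Z$ be the stable Cayley pair of $(C,D)$.
\begin{enumerate}
\item The map $\cV\dashrightarrow\cZ$ restricts to an open embedding of $\cV^\circ$. For each general $a$, the torsor $V_a^\circ$ attached to $(C_a,D)$ is an open subset of $Z$, on which $\Gamma$ has equation $\sum u_is_i=0$. These open sets cover all orbits of dimension $r$.
\item The irreducible components of $Z$ are the closures $Z_v$ of $V^\circ|_{C_v}$, and $Z_v^\nu=\Proj A^v$, where
\[
A^v=\bigoplus_k\ \bigoplus_{a\in Q_v\cap\frac1k\ZZ^{r+1}}\rH^0\bigl(C_v^\nu,kP_v(a)\bigr).
\]
\item $\Supp L_i$ is the common zero set of the sections of weight $a$ with $a_i>\beta_i$. Its preimage in $Z_v^\nu$ is described in the same way by $A^v$.
\item For a face $F$ of $Q_v$, let $W_F\subseteq Z_v^\nu$ be the common zero set of the sections of weight outside $F$. In the situation of Lemma~\ref{lem:polytope}(3), $W_F$ maps into $Z_{v'}$.
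\item The double divisors of $Z$ are the closures $Z_e$ of the fibers of $V^\circ$ over the nodes $e$ of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a$ be general. After shrinking $S$ in the \'etale topology, $C\to C_a$ extends to a contraction of families $\cC\to\cC_a$, as in \cite[\S\,4]{Has03}. For $a'$ near $a$, the divisor $K_{\cC/S}+a'\cD$ is the pull-back of the ample divisor $K_{\cC_a/S}+a'\cD$ plus an effective exceptional divisor, whose coefficients are the numbers $1-a'(E)$. So for $f\in\cA_{k,a}$ we have
\[
\cA_{(f)}=\bigoplus_{\chi\in M}\rH^0\bigl(\{f\ne0\}\subseteq\cC_a,\ \cO(\chi\cD)\bigr).
\]
These charts glue to the torsor over $\cC_a$. On it, $\sum u_is_i=0$ is flat over $S$, so it is the strict transform of $\Gamma$. By Lemma~\ref{lem:polytope}(1), the birational map $\cV^\circ\dashrightarrow\cZ$ is everywhere a local isomorphism, hence an open embedding. Finally, the weight polytope of an $r$-dimensional orbit contains a general $a$.

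(2) Since $\SP$ is separated, we may compute $Z$ after replacing $S$ by a general smooth curve through the given point. Then $\cC$ is a smooth surface. Put
\[
N(a)=\sum_{E}\max(0,1-a(E))\,E,\qquad P(a)=K_{\cC/S}+a\cD-N(a),
\]
where the sum is over all tails of $C$. If $a\in Q_v$, then $C_v\not\subseteq\Supp N(a)$ and $P(a)|_{C_v}=P_v(a)$. Otherwise let $E\supseteq C_v$ be the smallest tail with $a(E)<1$, and let $E_1,\dots,E_m\subset E$ be the tails attached to $C_v$. Then
\[
P(a)\cdot C_v=(m-1)+\deg(aD|_{C_v})+(1-a(E))-\sum_j(1-a(E_j))=0.
\]
Also $\Supp N(a)\ne C$. By Lemma~\ref{lem:polytope}(2), $P(a)+N(a)$ is therefore the relative Zariski decomposition. Its positive part is semiample, by abundance for the log canonical surface pair $(\cC,a\cD)$.

Let $\rho_v$ denote restriction of sections to $C_v$. It kills $\cA_{k,a}$ for $a\notin Q_v$, and it defines a homomorphism $\rho_v:\cA\to A^v$. A section killed by every $\rho_v$ is divisible by the parameter of $S$. So $Z$ is the union of the varieties $\Proj\rho_v(\cA)=Z_v$.

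For rational $a\in Q_v$ and divisible $k$, the system $\rho_v(\cA_{k,a})$ is base point free. Hence each element of $A^v$ of weight $a$ is integral over $\bigoplus_k\rho_v(\cA_{k,a})$. The ring $A^v$ is normal: the coefficients of $P_v$ are minima of affine functions, so $A^v$ is cut out by valuations in a normal semigroup algebra over $\CC(C_v)$. By (1), $\Proj A^v\to Z_v$ is birational, so it is the normalization.

(3) The sections with $a_i>\beta_i$ span a prime ideal of $\cA$, which defines the strict transform of $L_i$ in $\cZ$. Every component of a fiber of this divisor has dimension at least $r$, and none is a component of $Z$. So the fiber is $\Supp L_i$. The second claim follows from the integrality proved in (2).

(4) Let $f$ have weight $a\in F$, and suppose that $\rho_{v'}(f)=0$. As a section of $kP(a)$, it vanishes at $e_E$. Since $\deg P_v(a)=0$, we get $\rho_v(f)=0$. So $\rho_v(\ker\rho_{v'})$ lies in the ideal of $W_F$.

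(5) By (1), the $Z_e$ are the only double divisors with a dense orbit. Let $W\subset Z_v^\nu$ be an invariant prime divisor without a dense orbit. Its weight polytope $Q_W$ has dimension less than $r$. Choose a rational $a$ in the relative interior of $Q_W$. The GIT quotient of $W$ at the weight $a$ has positive dimension, and it lies in $\Proj\bigoplus_k\rH^0(C_v^\nu,kP_v(a))$. So $\deg P_v(a)>0$, and no nonzero section of weight $a$ vanishes on $W$.

If $a$ were interior to $Q_v$, it would be the midpoint of two rational points of $Q_v\setminus Q_W$. A product of sections of these two weights would give a contradiction. So $Q_W$ lies in a facet of $Q_v$, and this facet lies in $\partial Q$ by Lemma~\ref{lem:polytope}. By (3), $W$ maps into some $L_i$, so it is not a double divisor.
\end{proof}

\begin{remark}\label{rem:intrinsic}
An $r$-dimensional orbit outside $V^\circ$ is the fiber of some $V_a^\circ$ over a contracted tail. It lies in the smooth locus of $Z$, over a point of some $C_v^\nu$ over which there is also a double divisor. Thus $V^\circ$, and with it $C=V^\circ/T$, is determined by $Z$ and the subgroup $T\subseteq\Aut(Z)$.
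\end{remark}

\section{Recovering the curve from the stable pair}\label{sec:recover}

\subsection{Vector fields}

Let $\mathfrak g$ be the space of vector fields on $Z$ which preserve each $\Supp L_i$. Recall that in characteristic zero a derivation preserving an ideal preserves its minimal primes, and that derivations lift to the normalization \cite{Sei66,Sei67}.

\begin{lemma}\label{lem:fields}
The torus $T$ acts trivially on $\mathfrak g$.
\end{lemma}

\begin{proof}
Suppose that $0\ne\partial\in\mathfrak g$ has weight $\chi\ne0$. Let $I$ be the set of $v$ with $\partial|_{Z_v}\ne0$. Take a general rational line with direction $\chi$ which meets $\bigcup_{v\in I}Q_v$, and let $a$ be its last point in this union. Then $a$ lies in the relative interior of a facet $F$ of some $Q_v$ with $v\in I$. The primitive inner normal $\lambda:M\to\ZZ$ of $F$ satisfies $\lambda(\chi)<0$.

We claim that $\partial$ preserves $W_F$. If $F\subseteq\partial Q$, then $W_F$ is the preimage of some $\Supp L_i$. Otherwise, take $v'$ as in Lemma~\ref{lem:polytope}(3). The point $a$ is interior to $Q_{v'}$, so $v'\notin I$ by the choice of $a$. By Proposition~\ref{prop:Z}(4), $\partial$ preserves the image of $W_F$ in $Z$. Since $W_F$ is an irreducible component of the preimage of its image, the claim follows.

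Near $a$, the function $P_v$ is affine on $Q_v$, and its linear part $P'$ takes $M$ to integral divisors. Choose $0\ne f\in A^v$ of weight $a$, and let $U=\{f\ne0\}\subseteq C_v^\nu$. The chart $f\neq0$ of $Z_v^\nu$ has coordinate ring
\[
O=\bigoplus_{\lambda(\chi')\ge0}\rH^0\bigl(U,P'(\chi')\bigr).
\]
Grade $O$ by $\lambda$. By Lemma~\ref{lem:polytope}(2), either $U$ is affine, or $U=\PP^1$ and $\deg P'$ is a positive multiple of $\lambda$. In both cases $O$ is generated in degrees $0$ and $1$. The derivation $\partial$ lowers the degree and preserves the ideal $O_{>0}$ of $W_F$. So it kills $O_0$ and $O_1$, which contradicts $v\in I$.
\end{proof}

\subsection{Uniqueness of the torus}

\begin{proposition}\label{prop:iso}
Every isomorphism of stable Cayley pairs which respects the marked divisors is induced by a unique isomorphism of $Q$-stable curves.
\end{proposition}

\begin{proof}
Identify the pairs of $(C,D)$ and $(C',D')$, and let $T,T'\subseteq\Aut(Z)$ be the two tori. Both lie in the identity component of the group of automorphisms preserving each $\Supp L_i$. This group has Lie algebra $\mathfrak g$, so $T$ is central in it by Lemma~\ref{lem:fields}. Hence $T'$ preserves $V^\circ$ and acts on $C$, by Remark~\ref{rem:intrinsic}.

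\textbf{The action on $C$ is trivial.} Suppose that $T'$ acts nontrivially on $C_v$. Then $C_v^\nu\cong\PP^1$, and at most two of its points lie over nodes.

If there is at most one such point, then $C_v$ is a tail or all of $C$. By stability there is a vertex $a$ of $Q$ with $a\in Q_v$ and $\deg P_v(a)>0$. The quotient map $Z_v^\nu\dashrightarrow C_v^\nu$ is defined along $W_{\{a\}}$ and maps it isomorphically onto $C_v^\nu$. On the other hand, $W_{\{a\}}$ maps into an intersection of $r$ of the $L_i$. This intersection is fixed pointwise by $T'$, by Proposition~\ref{prop:Z}(3) applied to $C'$. This is a contradiction.

Suppose now that there are two such points, $x=0$ and $x=\infty$. The open orbit of $TT'$ on $Z_v^\nu$ is the part of $V^\circ$ over $\CC^*$, and it is a torus. On this torus $\Gamma$ has equation $\sum u_is_i(x)$, where $s_i$ is a polynomial of degree $m_i=\deg D_i|_{C_v}$ with $s_i(0)\ne0$. We have $\sum m_i>0$ by Definition~\ref{def:Qstable}(3) and \eqref{eq:big}. The Newton polytope of this equation lives in the lattice of units modulo constants, and is well defined up to translation. The valuations of the two double divisors are minimal on the faces with vertices $\{u_i\}$ and $\{u_ix^{m_i}\}$ respectively. The difference of the barycenters of these faces is a nonzero multiple of the class of $x$. By Proposition~\ref{prop:Z}(5), the same description holds for $T'$, with a $T'$-invariant coordinate $x'$ in place of $x$. So $x'$ is a constant multiple of $x^{\pm1}$, and $T'$ fixes $x$. This is again a contradiction.

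\textbf{Conclusion.} Each element of $T'$ now acts on the torsor $V^\circ$ through a morphism $C\to T$, which is constant. So $T'=T$ as subgroups of $\Aut(Z)$. Their two identifications with $(\CC^*)^{r+1}/\CC^*$ induce an affine automorphism of the weight polytope $Q$ of $K_Z+\Delta$. It preserves each facet, because the facets are the weight polytopes of the $L_i$. So it is the identity.

We obtain an isomorphism $C\cong C'$ and an isomorphism of the torsors over it. Locally over the smooth locus of $C$, the two equations of $\Gamma$ differ by a unit. Such a unit is a monomial in $u$, and comparing weights shows that it is a function on $C$. Hence $D_i=D_i'$, and the rational functions $u_is_i/u_js_j$ are preserved. The given isomorphism thus agrees on the dense open set $V^\circ$ with the one induced by $C\cong C'$. Uniqueness is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
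The morphism $\Phi$ is proper. By Proposition~\ref{prop:iso}, it is injective on points and bijective on automorphism groups. To see that it is a closed embedding, it remains to check injectivity on tangent spaces.

Let $(C_\varepsilon,D_\varepsilon)$ be a first order deformation, and suppose that the induced deformation $Z_\varepsilon$ of the marked pair is trivial. Fix a trivialization. The action of $T$ on $Z_\varepsilon$ differs from the constant action by an algebraic cocycle $T\to\mathfrak g$. By Lemma~\ref{lem:fields} this cocycle is a homomorphism, so it is zero. The trivialization is therefore equivariant, and it trivializes $V_\varepsilon^\circ$ and $C_\varepsilon=V^\circ_\varepsilon/T$. Since $\Gamma$ is constant, locally over the smooth locus of $C$ we have
\[
\sum u_is_{i,\varepsilon}=(1+\varepsilon h)\sum u_is_i
\]
for a Laurent polynomial $h$ in the ratios $u_i/u_j$. Newton polytopes add under multiplication, so $h$ is independent of $u$. Thus each $D_{i,\varepsilon}$ is constant.

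Finally, let $C$ be smooth and $\sum D_i$ reduced, so that $Z=V$. A small deformation of $V$ is a $\PP^r$-bundle over a curve. The $L_i$ remain independent hyperplanes in every fiber, so they split the bundle. The divisor $\Gamma$ still has degree one on the fibers, so it has an equation $\sum u_is_i=0$. Hence all nearby pairs are Cayley pairs, and the image of $\Phi$ is an irreducible component.
\end{proof}

\section{Double covers and their degenerations}\label{sec:covers}

\subsection{Kond\=o automorphisms}

Let $X$ be the double cover branched along \eqref{eq:B}. The involution $[y_0:y_1]\mapsto[y_0:-y_1]$ has two lifts to $X$, both of order four. Let $\sigma$ be the lift which multiplies by $\ii$ the holomorphic $1$-form on a general fiber of the projection to $[x_0:x_1]$. Putting $u_i=y_i^2$ identifies $X/\sigma$ with the bundle $V$ of $(\PP^1,D_0,D_1)$. The quotient map has ramification index $4$ along $L_0+L_1$ and $2$ along $\Gamma$. So $K_X+cR$ is the pull-back of $K_V+\Delta$ for
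\[
g=0,\quad r=1,\quad n_0=n_1=n,\quad\beta_0=\beta_1=\frac{1-c}4,\quad w=\frac{1+c}2.
\]
We fix these values from now on.

A tail $E$ has \emph{type} $(p,q)$ if $D_0$ and $D_1$ have degrees $p$ and $q$ on it, and we write $|E|=p+q$. The values of $a(E)$ at the two ends of the segment $Q$ are
\begin{equation}\label{eq:ends}
\frac{1-c}4(p+q)+cp\qquad\text{and}\qquad\frac{1-c}4(p+q)+cq.
\end{equation}
This explains \eqref{eq:collide}, and the coarse space of $\cMb_Q$ is $\Mb_{n,c}/(S_n\times S_n)$.

\begin{definition}
Let $\cK^+$ be the reduced closure of the locus of triples $(X,R,\sigma)$ in the inertia stack of $\cK_{n,c}$. If $(X,R,\sigma)$ is any point of $\cK^+$, we call $\sigma$ a \emph{Kond\=o automorphism} of $(X,R)$.
\end{definition}

The forgetful morphism $\cK^+\to\cK_{n,c}$ is representable, finite, unramified, and surjective.

\begin{lemma}\label{lem:cover}
Let $(X,R,\sigma)$ be a point of $\cK^+$. Then $X/\sigma$ is the stable Cayley pair $Z$ of a $Q$-stable curve $(C,D_0,D_1)$, and the following hold.
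\begin{enumerate}
\item The curves $L_0$ and $L_1$ are connected and disjoint. The divisor $R$ is reduced. Its components have inertia group $\langle\sigma\rangle$ over $L_0+L_1$ and $\langle\sigma^2\rangle$ over $\Gamma$. Any other curve with nontrivial inertia is a double curve.
\item The preimage $X_v$ of $Z_v$ is irreducible. Its function field is given by
\[
z^4=\xi(1+\xi)^2/h_v,\qquad\xi=u_1s_1/u_0s_0,\qquad\sigma^*z=\ii\,z,
\]
where $h_v\in\CC(C_v)$ has divisor congruent modulo $4$ to $(D_0+D_1)|_{C_v}+\sum|E|\,e_E$. The sum is over the tails attached to $C_v$.
\item Let $e=e_E$ be a node. There is one double curve $X_e$ over $Z_e$, with inertia group of order $k_e=4/\gcd(4,|E|)$. It has geometric genus one if $k_e=1$, and is rational otherwise. There are no other double curves.
\item The triple $(X,R,\sigma)$ is determined by $(C,D_0,D_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
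Write the triple as the central fiber of a family $\cX$ over a curve germ with parameter $t$, whose generic fiber is given by \eqref{eq:B}. Since $X$ is reduced, no nontrivial power of $\sigma$ fixes a component of $X$ pointwise. Log canonicity and ampleness descend along finite crepant morphisms, so $\cX/\sigma$ is a stable family. After a base change, it is the family $\cZ$ attached to a family $\cC$ of $Q$-stable curves, because $\cMb_Q$ is proper and $\SP$ is separated.

The curves $L_i$ are connected because they are limits of connected curves, and they are disjoint by Proposition~\ref{prop:Z}(3). All coefficients of $\Delta$ exceed $1/2$, so $L_0+L_1+\Gamma$ is reduced. By purity, outside the double curves and a finite set, $\cX\to\cZ$ is a cyclic cover branched along a relatively smooth divisor. This proves (1) and the last sentence of (3).

In affine coordinates the generic fiber is $z_0^2=y(s_0+y^2s_1)$. Putting $z=z_0/s_0$ gives $z^4=\xi(1+\xi)^2/h$ with $h=s_0s_1$. The cover is unramified along $Z_v$, so the order $l_v$ of $h$ along $C_v$ is divisible by $4$. Let $h_v=(h/t^{l_v})|_{C_v}$. At a node, the functions $h_v$ on the two sides have opposite orders. Each $h_v$ has degree zero, so summing over the components of a tail gives its divisor modulo $4$. The equation is irreducible because $\xi$ occurs to the first power. This proves (2).

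The curve of $X_v^\nu$ over $Z_e$ is birational to $z^{4/k_e}=\xi(1+\xi)^2$, which gives (3).

By (2), the surfaces $X_v^\nu$, with their divisors and actions, are determined by the curve. The gluing along $X_e$ is an isomorphism over $Z_e$, so it is unique up to a power of $\sigma$. The dual graph is a tree, so all choices are isomorphic. A demi-normal surface is determined by its normalization and the gluing \cite[Proposition 5.3]{Kol13}, and (4) follows.
\end{proof}

\subsection{Moduli of triples}

\begin{proposition}\label{prop:triples}
The stack $\cK^+$ is smooth, and its coarse moduli space is $\Mb_{n,c}/H_n$.
\end{proposition}

\begin{proof}
Let $(\cX,\cR,\sigma)\to U$ be the family over a small analytic chart of $\cK^+$ centered at $(X,R,\sigma)$. The germ $U$ is reduced of dimension $2n-3$. The quotient $\cX/\sigma$ is flat over $U$, and its formation commutes with base change.

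\textbf{Local forms.} Near a general point of a component of $R$, linearizing the inertia group puts the quotient map in the form $(x,\zeta)\mapsto(x^k,\zeta)$, with $\cR=\{x=0\}$ and $k=4$ or $2$. So the image of $\cR$ is a sum of two relative Mumford divisors $L$ and $\Gamma$, according to the value of $k$. By Lemma~\ref{lem:cover}(1), $L$ has two connected components, which we label $L_0$ and $L_1$.

Near a general point of $X_e$, the equivariant Morse lemma puts $\cX$ in the form $xx'=\theta(\zeta,s)$, where $s\in U$ and $\zeta$ is a coordinate on $X_e$. The inertia group fixes $\zeta$ and $s$, and $\theta\ne0$. So it acts on $x$ and $x'$ by inverse characters, and the quotient map is $(x,x',\zeta)\mapsto(x^{k_e},x'^{k_e},\zeta)$.

\textbf{The coarse space.} These local forms show that $K_{\cX/U}+c\cR$ is the pull-back of the log canonical divisor of $\cX/\sigma$. The latter is therefore $\QQ$-Cartier and relatively ample, and we get a morphism $U\to\SP$. Since $U$ is reduced, Lemma~\ref{lem:cover} and Theorem~\ref{thm:cayley} show that it factors through $\cMb_Q$. Changing the labels exchanges $D_0$ and $D_1$. So we obtain a morphism from the coarse space of $\cK^+$ to $\Mb_{n,c}/H_n$. It is proper and dominant, and it is injective by Lemma~\ref{lem:cover}(4). By Zariski's Main Theorem it is an isomorphism.

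\textbf{Smoothness.} Let $t_e$ be the smoothing parameter of the node $e$ on the deformation space of $(C,D)$. In the local form above, the relative singular scheme of $\cX/\sigma$ is $\{\theta^{k_e}=0\}$ in the space with coordinates $(\zeta,s)$. By Proposition~\ref{prop:Z}(1), it is smooth of relative dimension one over $\{t_e=0\}\subseteq U$. So $\theta^{k_e}$ is a unit times $t_e$. After rescaling $x$ we have $\theta^{k_e}=t_e$, and then $\theta$ is independent of $\zeta$ because $U$ is reduced. Thus $U$ maps to the smooth germ $U'$ obtained from the deformation space of $(C,D)$ by extracting a $k_e$-th root of each $t_e$. As $\dim U=\dim U'$, it suffices to show that this map is injective on tangent spaces.

A vector in the kernel gives a deformation $X_\varepsilon$ whose quotient is constant, together with its marked divisors. Moreover $\theta=0$ on it, so it is locally trivial along a dense open subset of each double curve. Outside a finite set, $X_\varepsilon$ is therefore glued from deformations of the $X_v^\nu$. Each of them is a cover of a constant family with fixed ramification along constant smooth divisors. In other words, it is an \'etale cover of a constant root stack, so it is constant. The gluing maps are isomorphisms of \'etale covers, so they are constant too. Since $X$ is $S_2$, the trivialization of $(X_\varepsilon,R_\varepsilon)$ extends over the finite set.
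\end{proof}

\section{Explicit calculation of the Kond\=o automorphisms}\label{sec:explicit}

\subsection{Reduction to involutions}

A finite group acting faithfully on an irreducible surface acts faithfully on the tangent space at a smooth fixed point. In particular, it contains at most one involution which fixes a given curve of the normalization pointwise. We apply this to the finite automorphism groups of stable pairs.

Let $\sigma,\sigma'$ be Kond\=o automorphisms of $(X,R)$. Every component of $X$ contains a component of $R$, so $\sigma^2=\sigma'^2$. Put $Y=X/\sigma^2$, and let $B$, $Y_v$, $Y_e$ be the images of $R$, $X_v$, $X_e$. Let $\iota,\iota'$ be the induced involutions of $Y$. The double cover $Y_v\to Z_v$ is given by
\begin{equation}\label{eq:Y}
\eta^2=\xi/h_v.
\end{equation}

If $\iota=\iota'$, then $\sigma=\sigma'$. Indeed, the two quotient pairs then coincide, so by Proposition~\ref{prop:iso} the genus one fibrations $X_v\dashrightarrow C_v$ coincide. On each $X_v$ we have $\sigma'=\sigma^{\pm1}$, and both automorphisms multiply the $1$-form of a general fiber by $\ii$.

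\begin{example}\label{ex:tail}
Let $E=C_v$ be an irreducible tail of type $(2,0)$, $(3,0)$, $(2,1)$, or $(3,1)$. By \eqref{eq:ends}, the complementary tail has weight at least $1$ on all of $Q$, and $a(E)$ takes the value $1$. So $\deg P_v(a)=a(E)-1$ on $Q_v$, and $Z_v^\nu$ is the cone $\PP(1,1,p-q)$. The double curve is a ruling, and $L_1$ is a section not through the vertex.

If $|E|=3$, the cover $Y_v^\nu\to Z_v^\nu$ is branched along both curves, so $Y_v^\nu$ is singular. If $p-q=2$, then $Y_v^\nu=\PP^2$, the double curve is the line at infinity, and in affine coordinates
\[
B:\ y\bigl(s_0(x)+y^2s_1(x)\bigr)=0,\qquad\iota(x,y)=(x,-y),
\]
where $\deg s_0=p$ and $\deg s_1=q$. We write $o$ for the isolated fixed point of $\iota$. It is the point at infinity of the line $x=0$, and it lies over the vertex.

We call a tail of type $(3,1)$ \emph{special} if we can take $s_0=x(x^2+1)$ and $s_1=x$. Then
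\[
B:\ xy(x^2+y^2+1)=0
\]
is symmetric in $x$ and $y$. Special tails of type $(1,3)$ are defined by exchanging $D_0$ and $D_1$.
\end{example}

\subsection{Pairs with two Kond\=o automorphisms}

Consider the following two families of curves.
\begin{itemize}
\item[(I)] $C=\PP^1$ and $D_0=D_1$.
\item[(II)] $n=4$, $C=\PP^1$, $D_0=\{0,\infty,t,-t\}$ and $D_1=\{0,\infty,1,-1\}$, with $t\in\CC^*$.
\end{itemize}
For $n=4$, the closure of each family in $\Mb_{4,c}/H_4$ is a rational curve with one reducible member. In (I) this member consists of two tails of type $(2,2)$ with $D_0=D_1$. In (II) it consists of two special tails.

\begin{proposition}\label{prop:class}
Assume that $X$ is irreducible or that $n=4$. Then $(X,R,\sigma)$ has a Kond\=o automorphism $\sigma'\ne\sigma$ if and only if its curve lies in the closure of \textup{(I)} or \textup{(II)}. In that case $\sigma$ and $\sigma'$ commute, and they define the same point of $\Mb_{n,c}/H_n$. If $X$ is reducible, it has at most two Kond\=o automorphisms.
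\end{proposition}

\begin{proof}
Suppose that $\sigma'\ne\sigma$, so that $\iota'\ne\iota$.

\textbf{Irreducible surfaces.} Here $Y=\PP^1\times\PP^1$, $B$ is given by \eqref{eq:B}, and $\iota'$ acts on one factor, with both of its fixed lines contained in $B$.

If $\iota'$ acts on the factor with coordinate $y=y_1/y_0$, then $B$ contains a third line on which $y$ is constant. So $D_0=D_1$, and we may take the four lines to be $y=0,\infty,\pm1$. Then $\iota'(y)=1/y$. This involution commutes with $\iota$, and it is conjugate to $\iota$ by $y\mapsto(1+y)/(1-y)$, which preserves $B$.

If $\iota'$ acts on the other factor, then $n=4$. We may assume that $\iota'(x)=-x$, and then the equation of $B$ is odd in $x$:
\[
B:\ xy\bigl(\alpha_0+\alpha_1x^2+\alpha_2y^2+\alpha_3x^2y^2\bigr)=0.
\]
Four points cannot coincide, so all $\alpha_j\ne0$, and the curve is in (II). After rescaling we have $\alpha_1=\alpha_2$. So $\iota$ and $\iota'$ commute and are conjugate by $x\leftrightarrow y$.

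In both cases the conjugating automorphism lifts to $X$. So the two curves give the same point of $\Mb_{n,c}/H_n$, and conversely every member of (I) or (II) has a second Kond\=o automorphism. The latter passes to the closures, because $\cK^+\to\cK_{n,c}$ is finite and unramified.

\textbf{Recognizing small tails.} From now on $n=4$ and $X$ is reducible. Call a tail \emph{small} if $|E|\le3$. Up to exchanging $D_0$ and $D_1$, it has type $(2,0)$, $(3,0)$, or $(2,1)$. We claim that the small tails, and the numbers $|E|$, are the same for $\sigma$ and $\sigma'$.

Suppose that some double curve has genus one. Then its node divides the points as $4+4$, and the small tails are those properly contained in one of the two halves. Suppose instead that all double curves are rational. Then there is a unique component all of whose attached tails are small. By Lemma~\ref{lem:cover}(2), $X_v$ is birational to the Weierstrass fibration $\mathsf y^2=\mathsf x^3+h_v\mathsf x$. After reducing its multiplicities modulo $4$, $h_v$ becomes a binary form of degree $8$ for that component and of degree $4$ for every other. So that component is birational to a K3 surface, while the others are rational.

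In both cases the small tails are determined by $X$. A reducible small tail has $|E|=3$. By Example~\ref{ex:tail}, an irreducible one has $|E|=2$ exactly when $Y_v^\nu$ is smooth. This proves the claim.

\textbf{Components meeting a small tail.} Let $E$ be small and $e=e_E$. We show that $\iota=\iota'$ on both components through $Y_e$. If $|E|=3$, both involutions fix $Y_e$ pointwise, and we are done.

Let $E=C_v$ have type $(2,0)$. On $Y_v^\nu=\PP^2$, the curve $B$ is the union of a line and a smooth conic. Both involutions fix the line, so they agree on $Y_v$ and have the same point $o$. Let $C_{v'}$ be the neighboring component. The weight $a$ with $a(E)=1$ is interior to $Q$, hence to $Q_{v'}$. At this weight the slope of the coefficient of $e$ in $P_{v'}$ changes by $2$. By Proposition~\ref{prop:Z}(2), near the image of $o$ the surface $Z_{v'}^\nu$ has equation $\xi\xi'=x^2$, where $x$ is a coordinate at $e$ (replace $\xi$ by $\xi^{-1}$ if necessary). By \eqref{eq:Y}, $Y_{v'}^\nu$ is obtained locally by extracting a square root of $\xi$. So it is smooth at $o$, and $\iota$ acts on the tangent space by $-1$. The same holds for $\iota'$, so $\iota=\iota'$ on $Y_{v'}$.

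It follows that if $\iota\ne\iota'$ on $Y_v$, then $E=C_v$ is an irreducible tail with $|E|=4$. There are three cases, corresponding to the types \textsf{a}, \textsf{b}, \textsf{c} of \cite{MS21}. We will see that $Y_v^\nu$ is $\PP^1\times\PP^1$, $\PP^2$, or singular respectively. So the case is the same for $\iota$ and $\iota'$.

\textbf{Type $(2,2)$.} Here $Q_v=Q$ and $\deg P_v=c$. So $Y_v^\nu=\PP^1\times\PP^1$, the curve $B$ is given by \eqref{eq:B} with quadratic forms $s_i$, and $Y_e$ is a fiber of the projection to $C_v$. Both involutions act on the coordinate $y$. As in the irreducible case, $D_0=D_1$ on $C_v$ and $\iota'(y)=1/y$. The involutions differ on $Y_e$, so they also differ on the neighboring component. The same conclusion then holds there, and $C$ is the reducible member of (I).

\textbf{Type $(3,1)$.} In Example~\ref{ex:tail}, take $s_1=x$ and $s_0$ monic. Then $B$ meets the line at infinity in $xy(x^2+y^2)=0$. The reflection $\iota'$ fixes two of these four points and exchanges the other two. So the fixed pair is $xy=0$ or $x^2+y^2=0$. The axis of $\iota'$ is a line contained in the cubic $s_0(x)+xy^2=0$.

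If the axis is not $x=0$, then $s_0=x(x-\lambda)^2$, with $\lambda\ne0$ by stability, and $B$ consists of four lines. In this case $\iota'$ exchanges the lines $x=0$ and $y=0$. This is impossible, since only one of them contains the triple point of $B$. Hence $\iota'(x,y)=(-x,y)$, the polynomial $s_0$ is odd, and the tail is special.

Suppose that $\iota=\iota'$ on all other components. The curves of $B$ fixed pointwise by $\iota$ form the two connected sets $L_0$ and $L_1$. At the end of $Q$ corresponding to $L_1$, the complementary tail has weight $1$. So $L_1$ is just the axis $y=0$, by Lemma~\ref{lem:polytope}(2) and Proposition~\ref{prop:Z}(3). At the other end $a(E)=1$, so $L_0$ meets $Y_v$ exactly in $o$. The curves of $B$ fixed pointwise by $\iota'$ then form the connected set $L_0\cup\{x=0\}$, contradicting Lemma~\ref{lem:cover}(1). So the involutions differ on another component. It must be the complementary tail, which is then special too. Thus $C$ is the reducible member of (II).

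\textbf{Type $(4,0)$.} At the weight with $a(E)=1$, the surface $Z_v^\nu$ has the vertex of a cone over a rational normal quartic. The cover $Y_v^\nu$ is unramified in codimension one near this point, so it is singular.

The end of $Q$ corresponding to $L_1$ gives weight $1-c<1$ to the complementary tail. So the curve $L_1\cap Z_v$ is disjoint from $Z_e$. By Proposition~\ref{prop:Z}(1), $\Gamma$ has no vertical component on $Z_v$, so it is the section $\xi=-1$, which meets $Z_e$. Hence exactly one component of $B$ on $Y_v^\nu$ is disjoint from the double curve. Both involutions fix it pointwise, so this case does not occur.

\textbf{Conclusion.} In the two reducible cases, $\iota'$ is uniquely determined by $\iota$ and commutes with it. The curve of $\sigma'$ is the reducible member of the same family. Finally, in every case $\sigma'\sigma\sigma'^{-1}$ is a Kond\=o automorphism inducing $\iota$, so it equals $\sigma$.
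\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

By Proposition~\ref{prop:class}, a general pair has only one Kond\=o automorphism. Together with Proposition~\ref{prop:triples}, this shows that $\cK^+$ is the normalization of $\cK_{n,c}$, and that
\[
\nu:\Mb_{n,c}/H_n\to\bK_{n,c}
\]
is the normalization of the coarse space. For $n=4$, the map $\nu$ is bijective by Proposition~\ref{prop:class}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The stack.} Near a point $(X,R)$, write $\cK_{4,c}=[U/G]$, where $U$ is a reduced analytic germ and $G=\Aut(X,R)$. Let $\sigma_1,\dots,\sigma_m\in G$ be the Kond\=o automorphisms. Let $U_j\subseteq U$ be the locus of points fixed by $\sigma_j$ over which $\sigma_j$ is a Kond\=o automorphism. The $U_j$ are charts of $\cK^+$, so they are smooth of dimension five. They are distinct, and they cover $U$. So $U$ is smooth if $m=1$ and reducible if $m>1$. By Proposition~\ref{prop:class}, this proves the statement about the stack.

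\textbf{Intersections of branches.} The group $\Lambda$ generated by the $\sigma_j$ is abelian, so it preserves each $U_j$. We claim that
\begin{equation}\label{eq:fixed}
(U_k)^{\sigma_j}\subseteq U_j\qquad\text{for all }j,k.
\end{equation}
The left side is a smooth germ. Its open subset $\Omega$ parametrizing irreducible surfaces is therefore connected and dense, if it is nonempty. Over $\Omega$, the automorphism $\sigma_j$ induces an involution on a family of surfaces $\PP^1\times\PP^1$. It is a Kond\=o automorphism exactly when this involution acts on one factor, the equation of $B$ is odd, and $\sigma_j$ is the lift with eigenvalue $\ii$. These conditions are locally constant, so it suffices to find one point of $\Omega\cap U_j$.

If $X$ is irreducible, the origin is such a point. If $X$ is reducible and $j\ne k$, then $m=2$, and a nearby irreducible member of (I) or (II) is such a point. This proves \eqref{eq:fixed}.

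\textbf{Normality.} Since $\nu$ is bijective, a germ of holomorphic function on $\Mb_{4,c}/H_4$ defines a $G$-invariant function $f$ on $U$ which is holomorphic on each $U_j$. We must show that $f$ is holomorphic on $U$.

Choose coordinates on $U_k$ which are eigenfunctions for $\Lambda$, and lift them to eigenfunctions on $U$. They define a $\Lambda$-equivariant retraction $p_k:U\to U_k$. Starting from $f_0=0$, define holomorphic functions on $U$ by
\[
f_k=f_{k-1}+(f-f_{k-1})|_{U_k}\circ p_k.
\]
Then $f_k=f$ on $U_k$. Assume that $f_{k-1}=f$ on $U_j$ for all $j<k$. By equivariance and \eqref{eq:fixed}, we have $p_k(U_j)\subseteq(U_k)^{\sigma_j}\subseteq U_j$. So the second summand vanishes on $U_j$, and $f_k=f$ there as well. By induction $f=f_m$ is holomorphic. Hence $\nu$ is an isomorphism.

\textbf{The chambers.} It remains to identify $\Mb_{4,c}$. By \eqref{eq:collide}, four points never coincide. Up to exchanging $p$ and $q$, the remaining collisions are allowed as follows:
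\[
\begin{array}{|c|c|c|c|c|}
\hline
(p,q)&(3,0)&(2,1)&(2,0)&(1,1)\\ \hline
\text{allowed when}&c\le1/9&c\le1/5&c\le1/3&c\le1\\ \hline
\end{array}
\]
For $c\le1/9$ we get the Hassett space $\Mb_{0,(\frac14+\epsilon)^8}$, which is isomorphic to $\bP$ \cite[Theorem 1.1]{KM11}. For $c>1/5$ only pairs of points can collide, so the reduction morphism $\Mb_{0,8}\to\Mb_{4,c}$ is bijective, hence an isomorphism.

The morphism $\Mb_{0,8}\to\bP$ is the blow-up of the $56$ transversal loci where three points coincide \cite{KM11}. For $1/9<c\le1/5$, the morphisms from $\Mb_{0,8}$ to the normal varieties $\bP'$ and $\Mb_{4,c}$ have the same fibers: both forget exactly the moduli of the tails of types $(2,1)$ and $(1,2)$. So $\Mb_{4,c}\cong\bP'$.
\end{proof}

\begin{remark}
The values $c=1/9$, $1/5$, $1/3$ correspond to $w=5/9$, $3/5$, $2/3$. These are the log canonical thresholds of the singularities $E_7$, $D_6$, $D_4$ of the branch curve listed in \cite[Table 1]{MS21}. At $c=1/3$ the parametrized surfaces change, but the coarse moduli space does not.
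\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
It remains to show that $\nu$ is not injective for $n\ge6$. Let $C$ be a chain of three rational curves. Let its ends be special tails of types $(3,1)$ and $(1,3)$, and let the middle component carry $n-4$ general points of each $D_i$. This curve is $Q$-stable for every $c$. Let $C'$ be obtained from $C$ by exchanging the two ends. The middle component has $2n-6\ge6$ general special points, and no nontrivial automorphism of $\PP^1$ preserves such a set. So $C$ and $C'$ give different points of $\Mb_{n,c}/H_n$.

All tails have weight at least $1$ on $Q$. By Proposition~\ref{prop:Z} and Lemma~\ref{lem:cover}, the two corresponding surfaces have the same middle component, a double cover of $\PP^1\times\PP^1$. By Example~\ref{ex:tail}, each of their ends is the double plane branched along $xy(x^2+y^2+1)=0$. Every gluing map covers an isomorphism from the line at infinity to a fiber of $\PP^1\times\PP^1$. This isomorphism matches the four points of $B$, and it sends the pair $xy=0$ to the two points on $L_0\cup L_1$.

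Two such gluing maps differ by a lift of one of the transformations $y/x\mapsto\pm(y/x)^{\pm1}$. All these lifts extend to automorphisms of the double plane preserving $R$. So $C$ and $C'$ give isomorphic pairs $(X,cR)$. Hence $\nu$ is not injective, and $\bK_{n,c}$ is not normal.
\end{proof}

\end{document}
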